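# Poles of Holographic Flavour Correlators at Finite Baryon Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the fluctuations of probe D7-branes carrying baryon charge in the black D3-brane geometry. The longitudinal and scalar channels, which mix at nonzero density and momentum, are reduced to a symmetric $2\times2$ Schrödinger equation. For dimensionless density $D\ge3$ and every quark mass, we prove that no bosonic mode grows in time, whatever its momentum or its harmonic on the internal sphere. The vector and scalar correlators have no poles with $\mathrm{Im}\,\omega>|\mathrm{Im}\,q|$. The same holds at any density for massless or sufficiently heavy quarks, and for all masses at zero temperature. For $D\ge3$ we also show that the homogeneous embedding minimizes the free energy among all electrostatic configurations with the same quark mass and total charge.

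## 1. Introduction

Probe D7-branes in the background of black D3-branes describe a few flavours of fundamental matter in a strongly coupled plasma [2]. A radial electric flux on the branes gives the plasma a baryon density [3]. Mas, Shock, Tarrío and Zoakos [1] computed the spectral functions of this system numerically, and found that density and spatial momentum together couple the longitudinal electric field to the embedding scalar. They left the poles of the coupled system for future work, noting the difficulty of putting it in Schrödinger form. They also found transverse dispersion curves with fitted slopes slightly above the speed of light.

A spectral function describes an equilibrium state only if the retarded correlator $G^R$ has no poles in the upper half of the frequency plane. This cannot be taken for granted. At small density some D3/D7 embeddings have negative charge susceptibility [3] or a tachyon [6]. At large density, closely related systems become unstable at nonzero momentum. Examples are the Sakai–Sugimoto model [9], the D3/D7′ model [10] and the backreacted D3/D7 system [11].

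For massive quarks in the probe theory, the evidence for dynamical stability that we know of is numerical. The transverse channel was analysed in [4] and the coupled one in [5]. At zero momentum, ref. [6] found that the tachyon disappears above $D\simeq0.00315$. The most complete study [7] included all bosonic fields at zero temperature and found no instability in the range of frequencies and momenta examined.

Here we give a proof. We use the density parameter $D\propto n_B/T^3$ and the horizon value $\psi_0\in[0,1)$ of the embedding, both as in [1]. Suppose that

$$
D\ge3,\qquad\text{or}\qquad 0<D<3\ \text{ and }\ 1-\psi_0^2\le D^4/864. \tag{1.1}
$$

The first alternative allows every quark mass. The second covers sufficiently heavy quarks at any density. We show the following.

1. No bosonic fluctuation of the brane has a quasinormal frequency with $\mathrm{Im}\,\omega>0$, for any real momentum $q$ and any harmonic on $S^3$.
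2. For complex $q$, the transverse, longitudinal and scalar correlators have no poles with $\mathrm{Im}\,\omega>|\mathrm{Im}\,q|$.
3. For $D\ge3$, no two embeddings of the same density have the same quark mass. Each one minimizes the free energy among all electrostatic configurations with its mass and total charge, homogeneous or not.

Statements 1 and 2 also hold for massless quarks at any $D$, and for the zero-temperature embeddings of [8]. The latter case proves the absence of growing modes observed in [7].

Several of our tools are standard. Master fields and comparison functions for Riccati equations are familiar from black hole stability [14]. The construction of a calibration from a family of extremals is classical, see [15], and calibrations with electric flux were developed for supersymmetric backgrounds in [16]. The new ingredients are an identity that reduces stability at all momenta to one inequality for homogeneous embeddings, and a proof of that inequality which is uniform in the quark mass.

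Section 2 describes the embeddings and section 3 their fluctuations. Section 4 establishes statements 1 and 2, and section 5 establishes statement 3. We conclude in section 6. The appendices contain the proof of the inequality and the treatment of the Wess–Zumino term.

## 2. Holographic setup

We set the AdS radius, $\pi T$ and $2\pi\alpha'$ to one and drop the overall tension. The background is

$$
-N^2dt^2+r^2d\vec x^{\,2}+d\sigma^2+d\theta^2+\sin^2\theta\,d\Omega_3^2+\cos^2\theta\,d\phi^2, \tag{2.1}
$$

with $r^2=\cosh2\sigma$ and $N=dr/d\sigma$. The horizon is at $\sigma=0$. The variables of [1] are $u=r^{-2}$, $f=1-u^2$ and $\psi=\cos\theta$. We also use

$$
a=\frac Nr=\sqrt f,\qquad \nu=\partial_\sigma\ln N=\frac{1+u^2}{a}.
$$

The Hamiltonian density of the Born–Infeld action is (see e.g. [13])

$$
\mathcal H=N\sqrt{\det(g+F)+g_{ij}\mathcal D^i\mathcal D^j+\Pi^2},\qquad \partial_i\mathcal D^i=0. \tag{2.2}
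$$

Here $g_{ij}$ and $F_{ij}$ are the spatial induced metric and field strength, and $\mathcal D^i$ is the electric displacement. The vector $\Pi$ is the momentum density, whose tangential part is fixed by $F_{ij}\mathcal D^j$.

A homogeneous embedding is a curve in the flat $(\sigma,\theta)$ plane carrying flux $D$. Let $s$ be its arclength from the horizon, with $'=d/ds$. Its unit tangent is $(c_\alpha,s_\alpha)=(\cos\alpha,\sin\alpha)$ and its unit normal is $(-s_\alpha,c_\alpha)$. From now on $\alpha'$ means $d\alpha/ds$. Define

$$
V=r^3\sin^3\theta,\quad R=\sqrt{V^2+D^2},\quad S=\frac DR,\quad C=\frac VR,\quad W=NR .
$$

The tangential and normal derivatives of $\ln(r\sin\theta)$ are

$$
w=ac_\alpha+s_\alpha\cot\theta,\qquad \ell=c_\alpha\cot\theta-as_\alpha .
$$

The free energy at fixed density is $\int W\,ds$, and the equations of motion are

$$
\alpha'=3C^2\ell-\nu s_\alpha,\qquad A_0'=NS. \tag{2.3}
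$$

At the horizon $\alpha=A_0=0$ and $\theta=\theta_0\in(0,\pi/2]$. The chemical potential is $\mu=A_0(\infty)$, and the mass parameter is $m=\sqrt2\lim r\cos\theta$.

## 3. Fluctuations

Displace the brane by $Y$ along its unit normal, and write $\mathcal D^s=D(1+n)$. Let $D\xi$ be the components of $\mathcal D$ along $\mathbb R^3\times S^3$, and let $\nabla$ be the derivative in those six directions. Norms are taken with $r^2d\vec x^{\,2}+\sin^2\theta\,d\Omega_3^2$. Gauss' law reads

$$
n'+\nabla\!\cdot\xi=0. \tag{3.1}
$$

To second order, $\det g=V^2\big[(1-\alpha'Y)^2+Y'^2+|\nabla Y|^2\big]$ at fixed $\phi$, with $V$ evaluated at the displaced point. The mixed components of $g$ are of second order and do not contribute to $g_{ij}\mathcal D^i\mathcal D^j$ at this order. Expanding (2.2) and using (2.3), we obtain

$$
2H_2=Q+\int\Big[W\cos^2\theta\,\big(\delta\phi'^2+C^2|\nabla\delta\phi|^2\big)+\frac NR\Big(\Pi^2+\tfrac12V^2F_{ij}F^{ij}\Big)\Big], \tag{3.2}
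$$

$$
Q=\int W\Big[Y'^2+C^2|\nabla Y|^2+\mathcal VY^2-12S^2C^2\ell\,nY+S^2C^2n^2+S^2|\xi|^2\Big]. \tag{3.3}
$$

The potential $\mathcal V$ is the second normal derivative of $\ln W$, minus $\alpha'^2$. Explicitly,

$$
\mathcal V=-3C^2+3C^2(5-9C^2)\ell^2+6C^2(\nu-a)\ell s_\alpha+(\partial_\sigma\nu-\nu^2+9u^2C^2)s_\alpha^2. \tag{3.4}
$$

The Wess–Zumino term affects only the transverse vector harmonics on $S^3$. These decouple and are treated in appendix C. For all other modes, $Q$ is the only part of the energy that can be negative.

### 3.1 Longitudinal and scalar excitations

Take modes proportional to $e^{-i\omega t+iqx^1}$ and constant on $S^3$. For $q\ne0$, Gauss' law is solved by

$$
n=qX,\qquad \xi^1=iX'.
$$

Up to a phase, $X$ is the displacement of the flux lines, and its conjugate momentum is $DF_{s1}$. The terms of (3.2) containing $F_{s1}$ add up to $WF_{s1}^2/r^2$. Eliminating the momenta gives the Lagrangian $\frac12(\omega^2I-Q_q)$, where

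$$
I=\int\frac{W}{N^2}\big(|Y|^2+S^2r^2|X|^2\big)ds,
$$

$$
Q_q=\int W\Big[|Y'|^2+S^2r^2|X'|^2+\mathcal V|Y|^2-12qS^2C^2\ell\,\mathrm{Re}(\bar XY)+\frac{q^2C^2}{r^2}\big(|Y|^2+S^2r^2|X|^2\big)\Big]ds. \tag{3.5}
$$

Introduce the tortoise coordinate $\rho=\int_s^\infty ds/N$ and the vector $U=\sqrt R\,(Y,\,SrX)$. The equations of motion become

$$
-\partial_\rho^2U+\left[q^2fC^2+\begin{pmatrix}\dfrac{\partial_\rho^2R^{1/2}}{R^{1/2}}+N^2\mathcal V&-6q\,rfSC^2\ell\\[2mm]-6q\,rfSC^2\ell&\dfrac{\partial_\rho^2(rR^{-1/2})}{rR^{-1/2}}\end{pmatrix}\right]U=\omega^2U. \tag{3.6}
$$

This is the Schrödinger form, and it holds for every embedding with $D>0$. The potential is independent of $\omega$, symmetric, and regular between the horizon and the boundary.

To recover the fields of [1], which are defined at fixed $u$, add a tangential displacement $Y\tan\alpha$. This gives

$$
\Psi=-\frac{\sin\theta}{c_\alpha}\,Y,\qquad \mathcal Z=NS\,(r^2X'+qY\tan\alpha).
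$$

Poles of $G^R$ occur where an ingoing solution has no sources [5]. At the boundary this means $Y=O(r^{-3})$ and $X'=O(r^{-2})$. At the horizon both fields behave as $\sigma^{-i\omega/2}$.

### 3.2 Transverse excitations

For $\mathcal A_\perp=\mathcal A_{2,3}$ the Lagrangian has the same form, with

$$
I=\int\frac{W}{N^2r^2}|\mathcal A_\perp|^2ds,\qquad Q_q=\int\frac{W}{r^2}\Big[|\mathcal A_\perp'|^2+\frac{q^2C^2}{r^2}|\mathcal A_\perp|^2\Big]ds. \tag{3.7}
$$

Here $Q_q$ is manifestly nonnegative for real $q$.

## 4. Poles of the retarded correlators

### 4.1 A sum of squares

Vary $\theta_0$ at fixed $D$. Let $\hat Y(s)$ be the resulting normal displacement of the embedding, and $\hat A(s)$ the change of $A_0$ at the displaced point. Linearizing (2.3) gives

$$
(W\hat Y')'=W\mathcal V\hat Y,\qquad \hat A'=-6NSC^2\ell\,\hat Y, \tag{4.1}
$$

with $\hat Y=1$ and $\hat Y'=\hat A=0$ at the horizon. Define

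$$
\gamma=-\frac{\hat A}{NC\hat Y}.
$$

In appendices A and B we prove that, in the range (1.1) and for all $s>0$,

$$
\hat Y>0,\qquad 0\le\gamma<1,\qquad \Delta\equiv(1-\gamma)NC\hat Y\ \text{ is increasing}. \tag{4.2}
$$

In particular $\hat Y\ge\text{const}/r$ near the boundary.

Now write an arbitrary fluctuation as $Y=\hat Y\eta$. The first equation in (4.1) gives

$$
\int W(Y'^2+\mathcal VY^2)=\int W\hat Y^2\eta'^2.
$$

Since $WS^2=DNS$, the second turns the mixing term of (3.3) into $2D\hat A'n\eta$. We integrate by parts in $s$, use (3.1), and integrate by parts in the other six directions:

$$
2D\int\hat A'n\eta=-2D\int\hat A\,(n\eta'+\xi\cdot\nabla\eta)=2\int W\gamma SC\hat Y\,(n\eta'+\xi\cdot\nabla\eta).
$$

Completing the squares, we find

$$
\boxed{\,Q=\int W\Big[(SCn+\gamma\hat Y\eta')^2+|S\xi+\gamma C\hat Y\nabla\eta|^2+(1-\gamma^2)\hat Y^2\big(\eta'^2+C^2|\nabla\eta|^2\big)\Big].} \tag{4.3}
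$$

The surface terms are $W(\hat Y'/\hat Y)Y^2$ and $2D\hat An\eta$. They vanish at the horizon together with $W$ and $\hat A$. For source-free fields they are $O(r^{-2})$ at the boundary. Thus (4.2) implies $Q\ge0$ for all momenta and harmonics at once.

### 4.2 Absence of growing modes

Suppose a quasinormal mode has real $q$ and $\mathrm{Im}\,\omega>0$. Take its real part, on a torus compatible with its wavelength.

Near the horizon its energy density is $O(\sigma^{\mathrm{Im}\,\omega-1})$ and its energy flux is $O(\sigma^{\mathrm{Im}\,\omega})$. At the boundary the energy converges and the flux vanishes, because there are no sources. Hence $H_2$ is finite and conserved. It tends to zero as $t\to-\infty$, so it is zero at all times.

Every term in (3.2) and (4.3) must then vanish. This gives $\Pi=F_{ij}=0$ and makes $\eta$ and $\delta\phi$ constant. The boundary conditions set both constants to zero, and then $n=\xi=0$. The mode is pure gauge. Together with appendix C, this proves statement 1.

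### 4.3 Complex momenta

Now let $q$ be complex, and suppose that one of the channels of section 3 has a pole with $\mathrm{Im}\,\omega>0$. Multiplying the equation of motion by the conjugate mode and integrating gives $\omega^2=Q_q/I$.

Hold the mode fixed and regard $Q_k/I$ as a quadratic polynomial in $k$. Its coefficients are real. Its leading coefficient $v^2$ is a weighted average of $fC^2$, so $0<v<1$. By (4.3) or (3.7) it is nonnegative for all real $k$. Therefore

$$
\omega^2=v^2(q-k_0)^2+\omega_0^2
$$

for some real $k_0$ and $\omega_0$. The triangle inequality gives

$$
2(\mathrm{Im}\,\omega)^2=|\omega^2|-\mathrm{Re}\,\omega^2\le2v^2(\mathrm{Im}\,q)^2,
$$

which proves statement 2.

This is the condition that microcausality imposes on dispersion relations [12]. It holds in particular at $D=10$, where the slopes fitted in [1] were largest.

### 4.4 Massless quarks and zero temperature

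For $m=0$ we have $\theta=\pi/2$, $\ell=\gamma=0$ and $\mathcal V=-3C^2$, and the two embedding scalars obey the same equation. The function $p=\hat Y'/\hat Y$ satisfies

$$
p'+p^2+\frac{W'}{W}p-\mathcal V=0. \tag{4.4}
$$

On the constant $p=-1$ the left-hand side is $(1-a)(3C^2-1-2/a)<0$. The comparison argument of appendix B then gives $p\ge-1$, so $\hat Y\ge e^{-\sigma}$. Thus (4.3) applies for every $D$.

At $T=0$ our formulae hold with $N=r=e^\sigma$, $a=\nu=1$ and $u=0$. Translations of $r\cos\theta$ are now a symmetry of the homogeneous problem. The embeddings of [8] have conserved momentum $R\ell\sin\theta=\varepsilon D$, where $\varepsilon\in[0,1)$ is the ratio of quark mass to chemical potential. Hence $w\sin\theta=\sqrt{1-\varepsilon^2S^2}$. The translation mode solves (4.1):

$$
\hat Y=\frac{w\sin\theta}{r},\qquad\hat A=-\varepsilon C^2,\qquad\gamma=\frac{\varepsilon C}{\sqrt{1-\varepsilon^2S^2}}<1 .
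$$

A growing mode decays as $e^{-\mathrm{Im}\,\omega/r}$ at $r\to0$, up to powers, so all infrared surface terms vanish. Statements 1 and 2 follow as before.

## 5. Free energy

Linear stability leaves open a first-order transition to a crystal, or to a mixture of charged and uncharged regions. We now exclude electrostatic states of this kind for $D\ge3$.

In this case (4.2) holds for every $\theta_0$. At fixed $r$,

$$
-\frac{\partial(r\cos\theta)}{\partial\theta_0}=\frac{r\sin\theta\,\hat Y}{c_\alpha}\ge\Delta\sin\theta_0 .
$$

Since $\Delta$ is positive and increasing, $m$ is strictly monotonic in $\theta_0$. Moreover, the embeddings of density $D$, together with the axis $\theta=0$, foliate the strip $\sigma\ge0$, $0\le\theta\le\pi/2$.

We can therefore define two functions on the strip by integrating along the leaf through each point:

$$
A=\int_0^sNS\,ds,\qquad\Phi=\int_0^sW\,ds-DA .
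$$

Both vanish at the horizon. They are smooth at the axis, because $W$ is smooth and even in $\theta$, and $\Phi=O(\theta^6)$ there.

The normal derivative of $\int_0^sW\,ds$ vanishes by the equations of motion. That of $A$ is $\hat A/\hat Y$. In the frame formed by the tangent and normal to the leaves,

$$
\zeta_1\equiv\frac{dA}{N}=(S,\,-\gamma C),\qquad\zeta_2\equiv\frac{d\Phi}{NV}=(C,\,\gamma S).
$$

It follows that

$$
\zeta_1\otimes\zeta_1+\zeta_2\otimes\zeta_2=\mathrm{diag}(1,\gamma^2)\le d\sigma^2+d\theta^2. \tag{5.1}
$$

Put the theory on a torus $T^3$ and impose a cutoff $\sigma\le\sigma_\Lambda$. Consider any static oriented brane with $F_{ij}=0$, of any shape and topology. It may end on the horizon. Its only other boundary lies at $\sigma=\sigma_\Lambda$, $\theta=\theta_\Lambda$, and wraps $T^3\times S^3$ once. This fixes the quark mass. The flux through that boundary has mean value $D$ and is otherwise arbitrary. The Wess–Zumino term vanishes, and the free energy is

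$$
\mathcal F=\int N\sqrt{\det g+|\mathcal D|^2}.
$$

Let $\Omega_6=d^3x\wedge\mathrm{vol}(S^3)$. On the tangent space of the brane, (5.1) implies

$$
g-\zeta_1\otimes\zeta_1\ \ge\ \zeta_2\otimes\zeta_2+r^2d\vec x^{\,2}+\sin^2\theta\,d\Omega_3^2 .
$$

Taking determinants gives $N\sqrt{\det g}\,\sqrt{1-|\zeta_1|_g^2}\ge|d\Phi\wedge\Omega_6|$. By the Cauchy–Schwarz inequality,

$$
N\sqrt{\det g+|\mathcal D|^2}\ \ge\ N\sqrt{\det g}\sqrt{1-|\zeta_1|_g^2}+N|\mathcal D||\zeta_1|_g\ \ge\ |d\Phi\wedge\Omega_6|+\mathcal D^i\partial_iA .
$$

Stokes' theorem and Gauss' law now give

$$
\frac{\mathcal F}{\mathrm{Vol}(T^3\times S^3)}\ \ge\ (\Phi+DA)\big|_{\sigma_\Lambda,\theta_\Lambda}=\int W\,ds. \tag{5.2}
$$

The right-hand side is the free energy of the homogeneous embedding with the same boundary data. The inequality holds at every cutoff, and the counterterms are the same on both sides. This proves statement 3.

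## 6. Conclusions

Using the displacement of the flux lines as a variable puts the coupled channel of [1] in Schrödinger form. The identity (4.3) then controls the fluctuations at all momenta through one function $\gamma$, obtained by comparing two neighbouring homogeneous embeddings. In the range (1.1) we have proved $0\le\gamma<1$. The spectral functions there belong to a state with no growing modes, and their poles satisfy the causality bound. For $D\ge3$ that state also has the lowest free energy among electrostatic configurations.

Some restriction on the density is necessary, given the instabilities found in [3, 6]. The value $3$ comes from our estimates and is far above the densities at which those instabilities were seen. For intermediate masses at $D<3$ we have not proved stability, although (4.3) still reduces it to a sufficient condition on the two ordinary differential equations (4.1). All our results concern the classical probe limit, and the nonlinear bound (5.2) does not cover configurations with worldvolume magnetic flux.

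## Appendix A. Bounds on the embedding

Besides (2.3), the derivatives needed below are

$$
\begin{aligned}
&a'=2u^2c_\alpha,\qquad \partial_\sigma\nu=-2u^2(3-u^2)/f,\qquad W'/W=\nu c_\alpha+3C^2w,\\
&S'=-3SC^2w,\qquad C'=3S^2Cw,\\
&w'=2u^2c_\alpha^2-\frac{s_\alpha^2}{\sin^2\theta}+\ell\alpha',\qquad \ell'=-\Big(2u^2+\frac1{\sin^2\theta}\Big)s_\alpha c_\alpha-w\alpha'.
\end{aligned} \tag{A.1}
$$

We work on the maximal interval where $\theta<\pi/2$, and show at the end that this is the whole embedding. For $\theta\equiv\pi/2$ the same bounds hold with $\alpha=\ell=0$.

From (2.3),

$$
(Rc_\alpha)'=R(3C^2a+\nu s_\alpha^2),\qquad(Ws_\alpha)'=3WC^2\cot\theta .
$$

Hence

$$
c_\alpha>S,\qquad s_\alpha\ge0, \tag{A.2}
$$

and $\theta$ and $C$ are nondecreasing.

**Use of the hypothesis.** Set $c=C\cot\theta$ and $z=1/\cosh4\sigma=1/(2r^4-1)$. We split the embedding at $r^4=5$, where $z=1/9$. The hypothesis (1.1) will be used only through

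$$
r^4\le5:\qquad C^2\le\tfrac59,\qquad c^2\le\tfrac17,\qquad3c^2+C^2\le0.7, \tag{A.3}
$$

$$
r^4\ge5:\qquad S^2\ge\tfrac72z\quad\text{or}\quad S\ge10z. \tag{A.4}
$$

Either alternative in (A.4) implies $S\ge5z$. We verify these bounds case by case.

*If $r\ge2$ and $Dr\ge6$*, then $S\ge6/\sqrt{36+r^8}\ge10z$.

*If $D\ge3$ and $5\le r^4\le16$*, then $S^2\ge9/(9+r^6)\ge7z/2$. The last step is equivalent to $36r^4-7r^6\ge81$. This holds at both endpoints, and the left-hand side has no interior minimum.

*If $D\ge3$ and $r^4\le5$*, then $C^2\le5\tau^3/(4+5\tau^3)$ with $\tau=\sin^2\theta$. This gives the first bound in (A.3). The other two reduce to

$$
35\tau^2-40\tau^3\le4,\qquad30\tau^2-27\tau^3\le5.6 .
$$

The maxima of the left-hand sides are $1715/432$ and $4000/729$, so both hold.

*If the second alternative in (1.1) holds and $r\le6/D$*, we use $d\theta/d\sigma\le V/D$, which follows from (A.2). Since $2\int_0^\sigma r^3d\sigma\le r\sinh2\sigma\le r^3$, we get

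$$
\frac D{\sin^2\theta}\ge\frac D{\sin^2\theta_0}-r^3\ge3r^3 .
$$

Thus $V/D\le\frac13\sin\theta$, which implies (A.3) and $S^2\ge0.9$.

**The slope for $r^4\le5$.** We have $(Ns_\alpha)'=3NC^2\ell c_\alpha$ and $\ell\le\cot\theta$. Since $C$ is nondecreasing, integration gives $Ns_\alpha\le3C(r-1)/\sqrt7$. In this region

$$
\frac{\nu(r-1)}N=\frac{r^4+1}{r^4+r^3+r^2+r}\le\frac12,\qquad\nu^2\ge\frac95 .
$$

Therefore

$$
\nu^2s_\alpha^2\le\tfrac9{28}C^2,\qquad s_\alpha^2\le\tfrac5{28}C^2,\qquad c_\alpha>0.94. \tag{A.5}
$$

**A lower bound on $\ell$.** Let $R_0$ be the horizon value of $R$. We first show that $u^2R\le R_0$. For $r^4\le5$, (A.3), (A.5) and $\nu\ge1/a$ give

$$
(\ln u^2R)'=(3C^2-4)ac_\alpha+3Ccs_\alpha\le a\big(-\tfrac73c_\alpha+\tfrac9{14}C^2\big)\le0 .
$$

For $r^4\ge5$ we have $S\ge5z\ge u^2$, so $u^2R\le D\le R_0$.

Next, (A.1) gives

$$
(R\ell\sin\theta)'=u^2Rs_\alpha\sin\theta\Big(\frac{2s_\alpha\cot\theta}a-c_\alpha\Big)\ge R_0(\cos\theta)' .
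$$

At the horizon $R\ell\sin\theta=R_0\cos\theta_0$. Hence $R\ell\sin\theta\ge R_0\cos\theta$ everywhere. In particular $\ell\ge0$, which implies $\cot\theta\ge as_\alpha$. So

$$
\ell\ \ge\ S\cot\theta\ \ge\ aSs_\alpha. \tag{A.6}
$$

Finally, $\ell\ge0$ means $\partial_\sigma\ln\cos\theta\ge-1/a$. The embedding therefore cannot reach $\theta=\pi/2$ at finite $\sigma$.

## Appendix B. Proof of the bound on $\gamma$

Let $p=\hat Y'/\hat Y$, which obeys (4.4). Since $\Delta=NC\hat Y+\hat A$, equation (4.1) gives

$$
\Delta'=P\,NC\hat Y,\qquad P=p-b,\qquad b=6SC\ell-3S^2w-\nu c_\alpha. \tag{B.1}
$$

We shall prove that $\hat Y>0$ and $P>0$. Then $\Delta$ increases from zero, so $\gamma<1$. Also $\hat A\le0$ by (A.6), so $\gamma\ge0$. This is (4.2).

We use the following comparison argument. Suppose that a function $\tilde p$ makes the left-hand side of (4.4) nonpositive. Then $d=W(p-\tilde p)$ satisfies $d'+(p+\tilde p)d\ge0$, so $d$ stays nonnegative if it starts so. In that case $p$ is bounded below on finite intervals, and $\hat Y$ cannot vanish. At the horizon, $d=0$ for any bounded $\tilde p$.

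### B.1 The region $r^4\le5$

The identity $f(9\nu^2+8\partial_\sigma\nu)=(5u^2-3)^2$ gives $\partial_\sigma\nu\ge-\frac98\nu^2$. Then (3.4), (A.3), (A.5) and $\ell\ge0$ imply

$$
\mathcal V\ge-3C^2-\tfrac{17}8\nu^2s_\alpha^2\ge-3.7\,C^2 .
$$

For $\tilde p=-aC^2$, using $w\ge ac_\alpha$, we find

$$
\tilde p'+\tilde p^2+\frac{W'}W\tilde p\ \le\ -C^2c_\alpha(4+3S^2f)+fC^4\ \le\ -4C^2c_\alpha\ \le\ \mathcal V .
$$

Hence

$$
p\ge-aC^2. \tag{B.2}
$$

Now $\nu+3S^2a\ge1/a+3S^2a\ge2\sqrt3\,S$, $C\ell\le c\,c_\alpha$ and $S\ge\frac23$. Therefore

$$
P\ \ge\ -C^2+Sc_\alpha\big(2\sqrt3-6/\sqrt7\big)\ >\ -\tfrac59+0.74\ >\ 0 .
$$

### B.2 A comparison function for $r^4\ge5$

Put $\kappa=\coth4\sigma=(1-z^2)^{-1/2}$, so that $a=\kappa(1-z)$ and $\nu=\kappa(1+3z)$. Let $\chi=\alpha-\arccos S$, with

$$
c_\chi=Sc_\alpha+Cs_\alpha,\qquad s_\chi=Ss_\alpha-Cc_\alpha .
$$

By (A.2), $s_\chi\le0$ and $c_\chi\ge S$. Define the auxiliary functions

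$$
x=c_\alpha+\frac{s_\alpha\cot\theta}\kappa,\qquad y=\frac{c_\alpha\cot\theta}\kappa-s_\alpha,\qquad L=Sx-Cy,\qquad h=-xs_\chi .
$$

They satisfy $w=\kappa(x-zc_\alpha)$, $\ell=\kappa(y+zs_\alpha)$ and

$$
xc_\alpha=1+ys_\alpha=Sxc_\chi+Ch,\qquad h=C-Ls_\alpha,\qquad L=c_\chi+\frac{s_\chi\cot\theta}\kappa. \tag{B.3}
$$

In these variables, (2.3) and (A.1) become

$$
\begin{aligned}
(\kappa x)'&=\kappa^2\big[-x^2+(1-3zS^2)xc_\alpha+3(Sx-L)^2+3zS^2+z^2(1-5c_\alpha^2)\big],\\
(\kappa L)'&=\kappa^2\big[-L(4x-3SL-c_\alpha+3zSc_\chi)+3zS+z^2(S-5c_\alpha c_\chi)\big],\\
\chi'&=-\kappa(s_\alpha+3CL+3zSs_\chi),\\
\kappa'&=-4\kappa^2z^2c_\alpha,\qquad(\kappa z)'=-4\kappa^2zc_\alpha .
\end{aligned} \tag{B.4}
$$

Equation (4.4) reads $P'+P^2+\Gamma P+\mathcal R=0$, where

$$
\begin{aligned}
\Gamma&=2b+W'/W=\kappa\big[3(1+S^2)x-12SL-c_\alpha-3z(2+S^2)c_\alpha+12zSc_\chi\big],\\
\mathcal R&=b'+b^2+bW'/W-\mathcal V=\kappa^2\big[12L^2+6z(1-3c_\chi^2)+z^2(10+6c_\chi^2)\big].
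\end{aligned}
$$

We compare $P$ with

$$
P_*=\kappa\,\frac{3L^2+E}x,\qquad E=3z+z^2(1-5c_\chi^2),
$$

which is positive for $z\le1/9$. From (B.4),

$$
\frac{\Gamma\kappa x-(\kappa x)'}{\kappa^2}=4x^2-6SLx-3L^2-2(1+3z)xc_\alpha+12zSxc_\chi-3zS^2-z^2(1-5c_\alpha^2),
$$

$$
\frac{(\kappa^2E)'}{\kappa^3}=-zc_\alpha\big[12(1+z^2)+8z(1-5c_\chi^2)\big]-10z^2c_\chi s_\chi(s_\alpha+3CL+3zSs_\chi).
$$

On substituting $P_*$, all terms without a factor of $z$ cancel. Using (B.3), we are left with

$$
P_*'+P_*^2+\Gamma P_*+\mathcal R=\frac{\kappa^2z}{x^2}\,K,
$$

$$
\begin{aligned}
K={}&-18ChL^2+(3L^2+E)\big[3C^2+5z(c_\alpha^2-c_\chi^2)\big]+10zc_\chi h(s_\alpha+3zSs_\chi)\\
&-12ECh+(18+14z)h^2-(1+ys_\alpha)B,
\end{aligned} \tag{B.5}
$$

where

$$
B=18-8z+6z^2-10z(5-3z)c_\chi^2\ \ge\ 18-58z+36z^2\ \ge\ 12 .
$$

It remains to show that $K\le0$, and that $P\ge P_*$ at $r^4=5$.

### B.3 The sign of $K$

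By (A.6) and $S\ge5z$,

$$
y\ge\big[(1-z)S-z\big]s_\alpha\ge0. \tag{B.6}
$$

Thus $x\ge1/c_\alpha$, and at $r^4=5$ we have $L\ge S-c>0$. Wherever $L=0$, (B.4) gives $(\kappa L)'\ge\kappa^2z(3S-5z)>0$. So $L$ stays positive, and (B.3) yields

$$
0<L\le1,\qquad0\le h\le C .
$$

In (B.5), use $c_\alpha^2-c_\chi^2=C^2-2Cs_\alpha c_\chi\le C^2$ and drop the nonpositive term containing $s_\chi$. This bounds $K$ by an expression $\bar K(h)$ which, with the other symbols held fixed, is a convex quadratic in $h$. It suffices to check the two endpoints.

At $h=0$,

$$
\bar K(0)\le(3+5z)(3+3z+z^2)-12\le\tfrac{8672}{729}-12<0 .
$$

At $h=C$, with $B_1=18+14z-(9-5z)E$,

$$
\bar K(C)=-(9-15z)C^2L^2+(B_1-B)-S^2B_1+10zCc_\chi s_\alpha-Bys_\alpha .
$$

Here $B_1\ge18-13z>\frac{33}2$ and

$$
B_1-B=z\big[(50+15z-25z^2)c_\chi^2-5+5z^2\big].
$$

Consequently

$$
\bar K(C)\le z\big(52c_\chi^2+10c_\chi s_\alpha-\tfrac92\big)-\tfrac{33}2S^2-Bys_\alpha. \tag{B.7}
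$$

If $S^2\ge7z/2$, the right-hand side is at most $z(57.5-57.75)<0$.

Otherwise (A.4) gives $100z^2\le S^2<7z/2$, so $z<0.035$. Then $B>15$ and $y\ge8.6\,zs_\alpha$ by (B.6). Since $c_\chi\le S+s_\alpha$, the first term of (B.7) is at most $124z(S^2+s_\alpha^2)$. This is no larger than $\frac{33}2S^2+Bys_\alpha$.

Thus $K\le0$ in both cases.

### B.4 Matching at $r^4=5$

The inequality $P\ge P_*$ is equivalent to $p\ge p_*$, where

$$
p_*=P_*+b=\kappa\Big[\frac{3C^2y^2+E}x-(1+3zC^2)c_\alpha+6zSCs_\alpha\Big].
$$

Using $x\ge1/c_\alpha$, $0\le\kappa y\le\cot\theta$ and $c_\chi\ge S$, we obtain

$$
p_*\le c_\alpha\Big[\frac{3c^2-1}\kappa+\kappa z(3-5z)S^2\Big]+6\kappa zCs_\alpha .
$$

At $r^4=5$ we have $z=1/9$, $\kappa=9/(4\sqrt5)$ and $a=2/\sqrt5<0.9$. The bracket lies between $-1$ and $-0.72+3c^2-0.27C^2$. By (A.5), $1-c_\alpha\le0.1\,C^2$, and the last term is at most $0.29\,C^2$. With (A.3),

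$$
p_*\le-0.72+3c^2+0.12\,C^2\le-0.02-0.88\,C^2\le-aC^2 .
$$

So $p\ge p_*$ at the matching point, by (B.2). The comparison argument gives $\hat Y>0$ and $P\ge P_*>0$ for all $r^4\ge5$. This completes the proof of (4.2).

## Appendix C. The Wess–Zumino term

The four-form potential has two pieces. One is proportional to $\sin^4\theta\,d\phi\wedge\mathrm{vol}(S^3)$. At quadratic order it must multiply the background field strength, which lies along $ds\wedge dt$. What remains is $\delta F\wedge d\delta\phi$ along $\mathbb R^3$, with a coefficient depending only on $s$. This is a total derivative, as observed in [1].

The other piece is $(r^4-1)\,dt\wedge d^3x$. It multiplies $\delta F\wedge\delta F$ along $s$ and $S^3$, and so involves only transverse vector harmonics on $S^3$. These have curl eigenvalues $\pm k$ with $k=2,3,\dots$ and decouple from the other fields by $SO(4)$ symmetry [17]. For an amplitude $\mathcal A$, the energy is

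$$
2H_2=\int ds\left[\frac W{\sin^2\theta}\Big(\frac{\dot{\mathcal A}^2}{N^2}+\mathcal A'^2+\frac{q^2C^2}{r^2}\mathcal A^2+\frac{k^2C^2}{\sin^2\theta}\mathcal A^2\Big)\pm2k(r^4-1)\mathcal A\mathcal A'\right].
$$

Because $WC/\sin^3\theta=r^4\sqrt f\ge r^4-1$, the second and fourth terms dominate the last. At $T=0$ one replaces $r^4-1$ by $r^4$, and the inequality becomes an equality.

Source-free solutions fall as $r^{-k}\big(1+O(r^{-2})\big)$ for the upper sign and as $r^{-k-4}$ for the lower. In both cases the energy converges, and the boundary flux $\dot{\mathcal A}\,\big[W\mathcal A'/\sin^2\theta\pm k(r^4-1)\mathcal A\big]$ vanishes. The argument of section 4.2 then excludes growing modes in this sector, on every embedding.
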